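\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}

\title[Pointwise inequalities on cusps, one coordinate at a time]{Pointwise inequalities on outward cuspidal domains, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique, Koskela, Mal\'y and Zhu proved that $W^{1,p}(\Omega_\psi)=M^{1,p}(\Omega_\psi)$, $1<p\le\infty$, for every outward cuspidal domain $\Omega_\psi$. We give a short proof by induction on the coordinates. It uses only one-dimensional maximal functions and treats all exponents at once.
\end{abstract}

\maketitle

\section{Introduction}

A Sobolev function can often be recognized without differentiating it. If $u\in W^{1,p}(\R^n)$, then
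\begin{equation}\label{eq:haj}
|u(z)-u(w)|\le |z-w|\,\big(g(z)+g(w)\big)
\end{equation}
for all $z,w$ outside a null set, where $g$ is a constant multiple of the Hardy--Littlewood maximal function of $|\nabla u|$; see \cite{BH,H}. Haj\l asz \cite{H} turned this into a definition: a function $u\in L^p(\Omega)$ belongs to $M^{1,p}(\Omega)$ if it satisfies \eqref{eq:haj} on $\Omega$, outside a null set, for some nonnegative $g\in L^p(\Omega)$.

The space $M^{1,p}(\Omega)$ is always contained in $W^{1,p}(\Omega)$, and one would like to know when the two are equal. For $1<p<\infty$ they are equal on $W^{1,p}$-extension domains. Among domains that satisfy the measure density condition, these are the only examples \cite{HKT}.

Outward cusps are the basic domains for which measure density fails. Let $n\ge2$ and let $\psi\colon(0,1]\to(0,\infty)$ be left continuous and increasing, not necessarily strictly. Put $\psi(t)=\psi(1)$ for $1<t<2$, and set
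\begin{equation}\label{eq:cusp}
\Omega_\psi:=\{(t,x)\in(0,2)\times\R^{n-1};\ |x|<\psi(t)\}.
\end{equation}
Romanov \cite{R98} found that the two spaces agree for $\psi(t)=t^s$, $s>1$, provided that $p>\frac{1+(n-1)s}{n}$. Eriksson-Bique, Koskela, Mal\'y and Zhu \cite{EKMZ} removed both the restriction on $p$ and the one on $\psi$. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Let $\Omega_\psi$ be as in \eqref{eq:cusp} and let $1<p\le\infty$. Then $W^{1,p}(\Omega_\psi)=M^{1,p}(\Omega_\psi)$, and the norms are equivalent with constants depending only on $n$ and $p$.
\end{theorem}

The proof in \cite{EKMZ} extends a smooth function from each cross-section to $\R^{n-1}$ by reflection and cut-off, and applies the Euclidean inequality \eqref{eq:haj} to the extensions. It then compares different cross-sections by averaging in $t$, and concludes by density. The case $p=\infty$ is deduced separately from \cite{HKT}. Zhu \cite{Z} generalized the theorem to star-shaped cross-sections. His argument keeps the averaging and density steps, takes the equality of the two spaces on the cross-section as an input, and glues the resulting functions $g$ by a covering argument.

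Our observation is that the averaging step can do all the work. After a bi-Lipschitz change of variables the cross-sections are cubes. The step then applies to every coordinate, and $n$ applications lead from the trivial case $z=w$ to the theorem. We need no extension operator, no previously known case of \eqref{eq:haj}, no smooth approximation and no separate argument for $p=\infty$. Besides the one-dimensional maximal theorem, we use two textbook facts: absolute continuity on lines and the bi-Lipschitz chain rule.

The averaging step itself is due to \cite[Section 4]{EKMZ}. Cusps with cubical cross-sections appear in Romanov's work, for example in \cite{R07}. Zhu \cite{Z}, following a suggestion of Eriksson-Bique, iterates his theorem to treat cusps built over cusps. Composing maximal operators along the coordinate axes goes back to Jessen, Marcinkiewicz and Zygmund \cite{JMZ}.

\section{Definitions and Preliminaries}

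Throughout, $\Omega\subset\R^n$ is a bounded domain, and $C$ denotes constants that depend only on $n$ and $p$. We agree that $0\cdot\infty=0$. Points are written as $z=(z_1,\dots,z_n)=(t,x)$, so that $t=z_1$.

\begin{defn}
The space $W^{1,p}(\Omega)$ consists of the functions $u\in L^p(\Omega)$ whose weak gradient is in $L^p(\Omega;\R^n)$. Its norm is $\|u\|_{L^p(\Omega)}+\|\nabla u\|_{L^p(\Omega)}$.
\end{defn}

\begin{defn}
Let $\mathcal D_p(u)$ be the set of nonnegative $g\in L^p(\Omega)$ for which \eqref{eq:haj} holds for all $z,w\in\Omega$ outside some null set. The space $M^{1,p}(\Omega)$ consists of the functions $u\in L^p(\Omega)$ with $\mathcal D_p(u)\ne\emptyset$. Its norm is $\|u\|_{L^p(\Omega)}+\inf_{g\in\mathcal D_p(u)}\|g\|_{L^p(\Omega)}$.
\end{defn}

The two textbook facts are \cite[Theorems 2.1.4 and 2.2.2]{Zi}. They concern a function $u\in W^{1,1}(\Omega)$. Since $\Omega$ is bounded, this covers $u\in W^{1,p}(\Omega)$ for every $1<p\le\infty$.

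\begin{enumerate}
\item[(A)] The function $u$ has a representative that is absolutely continuous on the compact segments of $\ell\cap\Omega$ for almost every line $\ell$ parallel to a coordinate axis. Its classical partial derivatives agree almost everywhere with the weak ones.
\item[(B)] If $T\colon\R^n\to\R^n$ is $L$-bi-Lipschitz, then $u\circ T\in W^{1,1}(T^{-1}(\Omega))$ and $|\nabla(u\circ T)|\le L\,|\nabla u|\circ T$ almost everywhere.
\end{enumerate}

We apply (B) to the usual radial map from cubes to balls. Let $|x|_\infty$ be the maximum norm on $\R^{n-1}$, and put
\begin{equation}\label{eq:T}
T(t,x):=\Big(t,\frac{|x|_\infty}{|x|}\,x\Big),\qquad T(t,0):=(t,0).
\end{equation}
Both $T$ and $T^{-1}$ have the form $(t,x)\mapsto(t,\lambda(x/|x|)x)$, where $\lambda(\theta)=|\theta|_\infty^{\pm1}$ is Lipschitz on the unit sphere. Since $|y|\,\big|\frac{x}{|x|}-\frac{y}{|y|}\big|\le2|x-y|$, the map $T$ is $L$-bi-Lipschitz with $L=L(n)$. It carries the square cusp
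\[
Q_\psi:=\{(t,x)\in(0,2)\times\R^{n-1};\ |x|_\infty<\psi(t)\}
\]
onto $\Omega_\psi$. Because $\psi$ is increasing and cubes are convex, every line parallel to a coordinate axis meets $Q_\psi$ in an interval, possibly empty.

\section{Maximal functions}

Let $h\colon\R^n\to[0,\infty]$ be a Borel function. Its maximal function in the direction of the coordinate vector $e_j$ is
\[
M_j[h](z):=\sup_{\substack{a,b\ge0\\ a+b>0}}\ \frac1{a+b}\int_{-a}^{b}h(z+se_j)\,ds .
\]

\begin{lemma}\label{lem:max}
The function $M_j[h]$ is Borel, and $\|M_j[h]\|_{L^p(\R^n)}\le C\|h\|_{L^p(\R^n)}$ for $1<p\le\infty$.
\end{lemma}

\begin{proof}
Positive rational $a,b$ give the same supremum, so $M_j[h]$ is Borel. The estimate is the Hardy--Littlewood theorem \cite[Chapter I, Theorem 1]{S} on each line parallel to $e_j$, combined with Fubini's theorem.
\end{proof}

\section{Proof of the Main theorem}

In the plane, the idea is to slide two given points horizontally to a common vertical line, join them along it, and average over the choice of that line. In higher dimensions, sliding gives the points one more coordinate in common, and we repeat. The following lemma is the main estimate.

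\begin{lemma}\label{lem:main}
Let $v\colon Q_\psi\to\R$, and let $f\colon\R^n\to[0,\infty]$ be a Borel function such that
\begin{equation}\label{eq:ug}
|v(a)-v(b)|\le\int_{[a,b]}f\,ds
\end{equation}
for every segment $[a,b]\subset Q_\psi$ parallel to a coordinate axis. Define
\[
g_n:=f,\qquad g_{j-1}:=g_j+6M_j[g_j]\quad (j=n,\dots,1).
\]
If $0\le j\le n$ and the first $j$ coordinates of $z,w\in Q_\psi$ agree, then
\begin{equation}\label{eq:ind}
|v(z)-v(w)|\le|z-w|\,\big(g_j(z)+g_j(w)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $j=n$ we have $z=w$, and there is nothing to prove. Assume the claim for some $j\ge1$, and let $z,w\in Q_\psi$ agree in their first $j-1$ coordinates. If $z_j=w_j$, we are done because $g_j\le g_{j-1}$. By symmetry we may thus assume that $d:=w_j-z_j>0$.

Write $z^s$ and $w^s$ for the points obtained from $z$ and $w$ by replacing the $j$th coordinate with $s$. Let
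\[
J:=\begin{cases}
[w_j,\ w_j+d/3] & \text{if } j=1 \text{ and } w_1\le 3/2,\\
[w_j-d/3,\ w_j] & \text{otherwise.}
\end{cases}
\]
Then $z^s,w^s\in Q_\psi$ for every $s\in J$. Indeed, if $j\ge2$, then $z$ and $w$ lie in the same cubical cross-section and $J\subset[z_j,w_j]$. If $j=1$, then $d<w_1$, so $J\subset[w_1,2)$ in the first case and $J\subset(1,2)$ in the second. Either way, $\psi(s)\ge\psi(w_1)\ge\psi(z_1)$ on $J$.

It follows that the segments $[z,z^s]$ and $[w,w^s]$ lie in $Q_\psi$. Their $j$th coordinates stay in the interval $I:=[z_j,w_j]\cup J$, and
\[
|I|\le\tfrac43|z-w|,\qquad |I|\le4|J|.
\]
Moreover, $z^s$ and $w^s$ agree in their first $j$ coordinates, and $|z^s-w^s|\le|z-w|$. Apply \eqref{eq:ug} to the two segments, recalling that $f\le g_j$, and apply the induction hypothesis to $z^s$ and $w^s$. This gives, for every $s\in J$,
\[
|v(z)-v(w)|\le\int_I\big(g_j(z^r)+g_j(w^r)\big)\,dr+|z-w|\,\big(g_j(z^s)+g_j(w^s)\big).
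\]
Now average over $s\in J$. Since $I$ contains $J$, $z_j$ and $w_j$, we obtain
\begin{align*}
|v(z)-v(w)|
&\le\Big(1+\frac{|z-w|}{|J|}\Big)\int_I\big(g_j(z^r)+g_j(w^r)\big)\,dr\\
&\le\Big(\frac43+4\Big)\,|z-w|\,\big(M_j[g_j](z)+M_j[g_j](w)\big).
\end{align*}
As $\frac43+4<6$, this proves the claim for $j-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u\in W^{1,p}(\Omega_\psi)$, and let $T$ be the map \eqref{eq:T}. By (B), $v:=u\circ T$ belongs to $W^{1,p}(Q_\psi)$, and $\|\nabla v\|_{L^p(Q_\psi)}\le C\|\nabla u\|_{L^p(\Omega_\psi)}$. Choose the representative of $v$ given by (A). Let $f$ be a nonnegative Borel representative of $|\nabla v|$, extended by zero to $\R^n$.

By (A) and Fubini's theorem, \eqref{eq:ug} holds for all segments of $Q_\psi$ on almost every line parallel to a coordinate axis. The exceptional lines are contained in a Borel null set. As is customary for upper gradients, we redefine $f$ to be $\infty$ on this set. Then \eqref{eq:ug} holds without exception, and the norm of $f$ is unchanged.

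Lemma \ref{lem:main} with $j=0$ now gives \eqref{eq:ind} for all $z,w\in Q_\psi$. Since $u=v\circ T^{-1}$ almost everywhere, $u$ satisfies \eqref{eq:haj} outside a null set with $g:=L\,g_0\circ T^{-1}$. Applying Lemma \ref{lem:max} $n$ times, we get
\[
\|g\|_{L^p(\Omega_\psi)}\le C\|g_0\|_{L^p(\R^n)}\le C\|f\|_{L^p(\R^n)}\le C\|\nabla u\|_{L^p(\Omega_\psi)} .
\]
Hence $u\in M^{1,p}(\Omega_\psi)$ and $\|u\|_{M^{1,p}(\Omega_\psi)}\le C\|u\|_{W^{1,p}(\Omega_\psi)}$.

The opposite inclusion holds on any domain \cite{H}, and we recall the reason. Let $u\in M^{1,p}(\Omega_\psi)$ and $g\in\mathcal D_p(u)$. By \eqref{eq:haj}, on each compact subset of $\Omega_\psi$ the difference quotients $(u(\cdot+se_j)-u)/s$ have $L^p$-norm at most $2\|g\|_{L^p(\Omega_\psi)}$ for small $s\neq0$. Since $p>1$, weak-$*$ compactness shows that $\partial_ju\in L^p(\Omega_\psi)$, with the same bound. Taking the infimum over $g$ yields $\|u\|_{W^{1,p}(\Omega_\psi)}\le C\|u\|_{M^{1,p}(\Omega_\psi)}$.
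\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
B.~Bojarski and P.~Haj\l asz,
\textit{Pointwise inequalities for Sobolev functions and some applications},
Studia Math. 106 (1993), no.~1, 77--92.

\bibitem{EKMZ}
S.~Eriksson-Bique, P.~Koskela, J.~Mal\'y and Z.~Zhu,
\textit{Pointwise inequalities for Sobolev functions on outward cuspidal domains},
Int. Math. Res. Not. IMRN 2022, no.~5, 3748--3759; arXiv:1912.04555.

\bibitem{H}
P.~Haj\l asz,
\textit{Sobolev spaces on an arbitrary metric space},
Potential Anal. 5 (1996), no.~4, 403--415.

\bibitem{HKT}
P.~Haj\l asz, P.~Koskela and H.~Tuominen,
\textit{Sobolev embeddings, extensions and measure density condition},
J. Funct. Anal. 254 (2008), no.~5, 1217--1234.

\bibitem{JMZ}
B.~Jessen, J.~Marcinkiewicz and A.~Zygmund,
\textit{Note on the differentiability of multiple integrals},
Fund. Math. 25 (1935), 217--234.

\bibitem{R98}
A.~S.~Romanov,
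\textit{On a generalization of Sobolev spaces},
Siberian Math. J. 39 (1998), no.~4, 821--824.

\bibitem{R07}
A.~S.~Romanov,
\textit{On the traces of Sobolev functions on the boundary of a cusp with a H\"older singularity},
Sibirsk. Mat. Zh. 48 (2007), no.~1, 176--184.

\bibitem{S}
E.~M.~Stein,
\textit{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, Princeton, NJ, 1970.

\bibitem{Z}
Z.~Zhu,
\textit{Pointwise inequalities for Sobolev functions on generalized cuspidal domains},
Ann. Fenn. Math. 47 (2022), 747--757; arXiv:2105.02643.

\bibitem{Zi}
W.~P.~Ziemer,
\textit{Weakly Differentiable Functions},
Graduate Texts in Mathematics 120, Springer, New York, 1989.

\end{thebibliography}

\end{document}
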